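\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\KT}{\operatorname{KT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\tZ}{\widetilde Z}

\title{Sharp entropy expansion below the Frostman exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
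Let $(X,Y)$ satisfy Frostman bounds with exponent $s$, and let $f$ be a polynomial that is not a function of one affine coordinate. Iosevich, Pham, Quan, Senger and Xue found the optimal growth rates for the dyadic entropies of $X+Y$ and $f(X,Y)$ when $s\ge\frac34$ under joint bounds and when $s\ge\frac23$ under conditional bounds. We extend these ranges to $s\ge\frac57$ and $s\ge\frac{34}{53}$, and we extend their classification of polynomials in the same way. The new ingredient is a trilinear smoothing estimate for curved planar webs which passes the decay rate $\lambda^{-1/4}$. It also shows that $g(A,B)$ has positive Lebesgue measure for every nonspecial analytic $g$ when $\dim_{\mathrm H}A,\dim_{\mathrm H}B>\frac57$. The previous threshold was $\frac34$.
\end{abstract}

\tableofcontents

\section{Introduction}

A fractal measure in the plane cannot have small images under all three maps $u$, $v$ and $g(u,v)$, unless $g$ is a sum in disguise. Raz and Zahl \cite{RZ} proved this continuous form of the Elekes--R\'onyai theorem with a gain that is not explicit. M.-Q. Pham \cite{Pham} showed that $g(A,B)$ has positive measure when both sets have dimension above $\frac56$, and Li, Pham, Pham and Shen \cite{LPPS} lowered this threshold to $\frac34$. Iosevich, Pham, Quan, Senger and Xue \cite{IPQSX} developed the Fourier estimate of \cite{LPPS} into sharp entropy inequalities for dependent random variables.

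The threshold $\frac34$ in both of the last two papers comes from one source. At frequency $\lambda$, a Cauchy--Schwarz argument and the $L^2$ theory of Radon transforms gain the factor $\lambda^{-1/4}$ in the trilinear form attached to $g$. We improve this factor in the averaged sense that the applications need, and we obtain wider sharp ranges in all three main theorems of \cite{IPQSX}.

\subsection{Frostman hypotheses and entropy expansion}

We follow the terminology of \cite{IPQSX}. Write $H_n(Z)$ for the base-two entropy of $\lfloor2^nZ\rfloor$, and put $\mathcal I_n(U;V)=H_n(U)+H_n(V)-H_n(U,V)$. A law on $\mathbb R$ is $s$-Frostman if each interval $I$ has mass at most $C|I|^s$. A pair $(X,Y)$ is \emph{jointly} $s$-Frostman if each rectangle $I\times J$ has mass at most $C|I|^s|J|^s$. It is \emph{conditionally} $s$-Frostman if almost all conditional laws of $X$ given $Y$, and of $Y$ given $X$, are $s$-Frostman with a common constant. The second property implies the first.

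A real polynomial $f$ is \emph{admissible} if it is not of the form $h(ax+by+c)$. With $S=X+Y$ and $F=f(X,Y)$, set
$$M_n=\max\{H_n(S),H_n(F)\},\qquad M_{\mathrm j,n}=\max\Big\{\frac{H_n(X)+H_n(Y)}2,M_n\Big\}.$$
All laws are supported in a fixed bounded box. Error terms may depend on this box, on $f$, $s$, $\eps$ and the Frostman constant, but not on $n$ or on the law.

\begin{theorem}\label{thm:joint}
Let $\frac12<s<1$ and let $f$ be admissible. For every $\eps>0$, every jointly $s$-Frostman pair satisfies
$$M_{\mathrm j,n}\ge\Big(\min\Big\{\frac{8s-1}6,\frac{1+3s}4\Big\}-\eps\Big)n-O_\eps(1).$$
In particular, the coefficient $\frac{1+3s}4$ holds for $\frac57\le s<1$.
\end{theorem}

The coefficient $\frac{1+3s}4$ is optimal for $f=x^d+y$ by \cite[Proposition~8.3]{IPQSX}, and it was known for $s\ge\frac34$. Theorem~\ref{thm:joint} is stronger than \cite[Theorem~1.1]{IPQSX} for $\frac8{13}<s<\frac34$. It proves Conjecture~9.1 of that paper in every degree when $s\ge\frac57$.

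\begin{theorem}\label{thm:cond}
Let $\frac12<s<1$ and let $f$ be admissible. For every $\eps>0$, every conditionally $s$-Frostman pair satisfies
$$M_n\ge\Big(\min\Big\{\frac{89s-16}{54},\frac{1+2s}3\Big\}-\eps\Big)n-O_\eps(1).$$
In particular, the coefficient $\frac{1+2s}3$ holds for $\frac{34}{53}\le s<1$.
\end{theorem}

The coefficient $\frac{1+2s}3$ was known for $s\ge\frac23$. Theorem~\ref{thm:cond} is stronger than \cite[Theorem~1.2]{IPQSX} for $\frac47\le s<\frac23$, and it answers Question~9.2 there when $s\ge\frac{34}{53}=0.6415\ldots$. We obtain nothing new for $s\le\frac12$.

\subsection{Sharp conditional coefficients}

Let $\mathfrak E_S$ be the class of polynomials $h(ax+P(x+y))$, where $h,P\in\mathbb R[t]$ and $a\in\mathbb R$.

\begin{theorem}\label{thm:class}
In the setting of Theorem~\ref{thm:cond}, suppose that $f\notin\mathfrak E_S$. Then
$$M_n\ge\Big(\min\Big\{\frac{15s-2}{10},\frac{6s}5,\frac{1+s}2\Big\}-\eps\Big)n-O_\eps(1).$$
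Consequently, the optimal coefficient for a given admissible polynomial is
$$\frac{1+2s}3\ \text{ if }f\in\mathfrak E_S\text{ and }\frac{34}{53}\le s<1,\qquad\frac{1+s}2\ \text{ if }f\notin\mathfrak E_S\text{ and }\frac57\le s<1.$$
\end{theorem}

The corresponding ranges in \cite[Theorem~1.3]{IPQSX} start at $\frac23$ and $\frac34$. The matching laws are those of \cite[Propositions~8.6 and~8.8]{IPQSX}, which are constructed there for all $s\ge\frac14$, with a suitable fixed Frostman constant. So only the lower bounds need proof.

\subsection{Main ideas and sketch of proofs}

Consider the form $\int h_1(u)h_2(v)h_3(g(u,v))\,du\,dv$, with one function at frequency $\lambda$. Christ \cite{Christ} proved a power gain for such forms. For a closely related oscillatory form, Gressman and Xiao \cite{GX} obtained the decay $\lambda^{-1/4}$. Our Theorem~\ref{thm:smooth} cuts the form into squares of side $\lambda^{-1/3}$. It gains $\lambda^{-(2+\alpha)/12}$ on the squares that are typical for a given $\alpha$-dimensional measure, which is better than $\lambda^{-1/4}$ for $\alpha>1$.

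On each square, quadratic changes of variable make the web linear. The form becomes a sum of products of three Schr\"odinger solutions, and the curvature of the web makes the time parameter move along each leaf. We decompose the solutions into wave packets. Packets from two different families then interact like points and curves in a plane.

If the packets of some family are used only on short pieces of their leaves, we localize and apply induction on scales. Otherwise the two-ends Furstenberg inequality limits the number of interactions. This gives a gain when few packets overlap, and refined decoupling gives a gain when many do.

The pairing of refined decoupling \cite{GIOW} with two-ends inequalities is due to Wang and Wu \cite{WW}, who used it for the restriction problem. We need the version for curves by O'Regan, Wu and Yi \cite{OWY}, which rests on \cite{RW,OPY}. Our bookkeeping with boxes of incidences resembles that of Cohen, Pohoata and Zakharov \cite{CPZ}, and the link between planar incidences and Heisenberg geometry appears in \cite{FOP}. The final passage from smoothing to Theorems~\ref{thm:joint}--\ref{thm:class} follows the scheme of \cite[Section~5]{IPQSX}.

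\subsection{Some consequences of the method}

For an analytic function $g(u,v)$, put $\mathcal K_g=\partial_u\partial_v\ln|g_u/g_v|$. We call $g$ \emph{nonspecial} if none of $g_u$, $g_v$, $\mathcal K_g$ vanishes identically.

\begin{theorem}\label{thm:web}
Let $1<\alpha\le2$, and let $g$ be analytic near a compact set on which $g_ug_v\mathcal K_g\ne0$. If $(U,V)$ takes values in this set and gives mass at most $Cr^\alpha$ to every ball of radius $r$, then
$$H_n(g(U,V))+\mathcal I_n(U;V)\ge\Big(\min\Big\{1,\frac{7\alpha-4}6\Big\}-\eps\Big)n-O_\eps(1).$$
For $\alpha\ge\frac{10}7$, one of $U$, $V$, $g(U,V)$ therefore has entropy at least $(\frac{\alpha+1}3-\eps)n-O_\eps(1)$.
\end{theorem}

Theorem~5.1 of \cite{IPQSX} has $\alpha-\frac12$ in place of $\frac{7\alpha-4}6$. The coefficient $\frac{\alpha+1}3$ is optimal, since the mixture in \cite[Proposition~8.10]{IPQSX} works unchanged for every $\alpha>1$.

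\begin{corollary}\label{cor:ac}
Let $g$ be nonspecial on a connected neighborhood of $[0,1]^2$. If $\nu_i$ is an $s_i$-Frostman law on $[0,1]$ and $s_1+s_2>\frac{10}7$, then $g_*(\nu_1\times\nu_2)$ is absolutely continuous. Hence $g(A,B)$ has positive Lebesgue measure for all Borel sets $A,B\subset[0,1]$ with $\dim_{\mathrm H}A+\dim_{\mathrm H}B>\frac{10}7$.
\end{corollary}

In \cite{LPPS}, absolute continuity is proved for $s_1+s_2>\frac32$.

Section~\ref{sec:prelim} fixes our entropy conventions and states the results we quote. Section~\ref{sec:smooth} reduces the smoothing estimate to a discrete inequality, which is proved in Section~\ref{sec:packets}. Section~\ref{sec:entropy} deduces the results above, and Section~\ref{sec:open} lists two questions.

\section{Entropy profiles and quoted estimates}\label{sec:prelim}

\subsection{Regular sequences}

We argue with sequences of objects depending on a parameter $N\to\infty$. Limits and $o(1)$ terms are taken along a fixed nonprincipal ultrafilter. We use diagonalization in the usual way: if for every $k$ a construction meets the first $k$ of countably many requirements with error $1/k$, then it can meet them all with error $o(1)$.

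For a random variable $W$ with $N^{O(1)}$ values, put $\sH(W)=\lim H(W)/\log N$. Conditional entropy and the mutual information $\sI$ are normalized in the same way. We say that $W$ \emph{determines} $W'$ if each value of $W$ is compatible with at most $N^{o(1)}$ values of $W'$. We write $[W]_a$ for $W$ rounded down to the dyadic grid of mesh comparable to $N^{-a}$.

A collection of variables is \emph{regular} if every finite tuple $W$ from it takes at most $N^{\sH(W)+o(1)}$ values, each with probability at most $N^{-\sH(W)+o(1)}$. Then, outside an event of probability $o(1)$, the observed value of $W$ has probability $N^{-\sH(W)+o(1)}$, and conditional probability $N^{-\sH(W\mid W')+o(1)}$ given $W'$. The following standard decomposition is in the spirit of \cite{KS}.

\begin{lemma}\label{lem:regular}
Given countably many variables, the probability space splits into a remainder of probability $o(1)$ and $N^{o(1)}$ events of probability $N^{-o(1)}$, such that the variables are regular under conditioning on any sequence of these events.
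\end{lemma}

\begin{proof}
For each of the first $k$ tuples $W$, round $-\log_N\mathbb P(W=w)$ to a multiple of $1/k$, and sort the outcomes by these numbers. Very large numbers occur with probability $o(1)$, so boundedly many classes remain. Discard those of probability below $1/\log N$. On a class where the rounded number is $h$, the tuple has at most $N^{h+1/k}$ values, each of conditional probability at most $N^{-h+1/k}\log N$. Now let $k\to\infty$ slowly.
\end{proof}

For rounded variables we apply this at rational levels. Changing a level by $\eta$ changes all counts by $N^{O(\eta)}$. Thus entropies are Lipschitz functions of the levels, and regularity holds at all real levels.

\subsection{Incidences and decoupling}

A family of $C^2$ functions on $[-2,2]$ is \emph{transversal} if $\|\phi-\phi'\|_{C^2}$ is at most a fixed multiple of $|(\phi-\phi')(x)|+|\frac{d}{dx}(\phi-\phi')(x)|$, for all members $\phi,\phi'$ and all $x$. The next result is the case $t=1$ of the main theorem of \cite{OWY}.

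\begin{theorem}\label{thm:twoends}
Let $\mathcal G$ be a $\delta$-separated transversal family in the unit ball of $C^2([-2,2])$, with $O(r/\delta)$ members in each ball of radius $r\ge\delta$. Let $0<\eps_2<\eps_1<1$. For each $\phi\in\mathcal G$, let $\mathcal P(\phi)$ be a set of at least $M$ dyadic $\delta$-squares in $[-1,1]^2$ meeting the graph of $\phi$, such that no ball of radius $\delta^{\eps_1}$ meets more than a fraction $\delta^{\eps_2}$ of them. Then, for every $\eps>0$ and all sufficiently small $\delta$,
$$\Big|\bigcup_{\phi}\mathcal P(\phi)\Big|\ge\delta^{\eps+\eps_1/2}(\delta M)^{1/2}M|\mathcal G|.$$
\end{theorem}

Write $e(t)=e^{2\pi it}$. Fix $\omega\in C_c^\infty(\mathbb R)$ equal to one on a large interval, and let
$$\mathcal Eh(\xi,\eta)=\int\omega(y)h(y)e(\xi y+\eta y^2)\,dy.$$
Cutting $h$ into smooth pieces of length about $N^{-1/2}$ and expanding each in a Fourier series gives the wave packet decomposition
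$$h=\sum_Th_T,\qquad h_T(y)=b_TN^{1/4}\varphi(N^{1/2}(y-y_T))e(-\xi_Ty).$$
Here $\varphi\in C_c^\infty$, and $y_T$, $\xi_T$ run through progressions with steps comparable to $N^{-1/2}$ and $N^{1/2}$. We have $\sum|b_T|^2\lesssim\|h\|_2^2$, and $\|\sum_{T\in\mathbb W}h_T\|_2^2\lesssim\sum_{T\in\mathbb W}|b_T|^2$ for every set $\mathbb W$ of packets. Only packets with $y_T=O(1)$ contribute to $\mathcal Eh$. For $|\eta|\lesssim N$ and every $A$,
\begin{equation}\label{eq:decay}
|\mathcal Eh_T(\xi,\eta)|\lesssim_A|b_T|N^{-1/4}\big(1+N^{-1/2}|\xi+2\eta y_T-\xi_T|\big)^{-A}.
\end{equation}
In particular, the sixth power of $|\mathcal Eh_T|$ has integral $O(|b_T|^6)$ over this strip. Refined decoupling \cite[Theorem~4.2]{GIOW} (see also \cite{DORZ,CLPY}), summed over squares of side $N$, takes the following form.

\begin{theorem}\label{thm:decoupling}
Let $\eps>0$. Let $\mathcal Y$ be a union of $N^{1/2}$-squares in the strip $|\eta|\lesssim N$, each meeting at most $M\ge1$ of the tubes $|\xi+2\eta y_T-\xi_T|\le N^{1/2+\eps}$ with $T\in\mathbb W$. Then
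$$\int_{\mathcal Y}\Big|\sum_{T\in\mathbb W}\mathcal Eh_T\Big|^6\lesssim_\eps N^{O(\eps)}M^2\sum_{T\in\mathbb W}|b_T|^6.$$
\end{theorem}

\subsection{Polynomial classification and conditional copies}

Put $\mathcal W_x=f_yf_{xx}-f_xf_{xy}$ and $\mathcal W_y=f_xf_{yy}-f_yf_{xy}$. The first statement below combines Theorem~2.1 and Corollary~2.2 of \cite{IPQSX} with the opening paragraphs of the proofs of Propositions~5.5 and~5.8 there. The second consists of Lemmas~3.8, 3.13 and~3.12 of the same paper.

\begin{proposition}\label{prop:algebra}
Let $f$ be admissible, so that $f_xf_y(f_x-f_y)\not\equiv0$.

\textup{(i)} If $f\notin\mathfrak E_S$, then, possibly after exchanging $x$ and $y$, the polynomial $(y,z)\mapsto f(z-y,y)$ is nonspecial and $\mathcal W_x\not\equiv0$.

\textup{(ii)} If $f\in\mathfrak E_S$, then $f$ is nonspecial and $\mathcal W_x\mathcal W_y\not\equiv0$.
\end{proposition}

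\begin{proposition}\label{prop:copies}
Let $(X,Y)$ be conditionally $s$-Frostman, and put $\beta=\min\{\frac{3s}2,1\}$. Take a sufficiently small square about a point where $f_xf_y\mathcal W_x\ne0$, and condition on an event of probability $a$ on which $(X,Y)$ lies in this square. Then, for all $j\ge1$ and up to errors $\eps j+O_\eps(1+\log\frac1a)$,
\begin{align}
H_j(X,Y)-\max\{H_j(X),H_j(Y)\}&\ge sj,\label{eq:copy0}\\
H_j(S)+H_j(F)+\tfrac32H_j(Y)&\ge(\tfrac{5s}2+\beta)j,\label{eq:copy1}\\
H_j(F)+2H_j(S)+2H_j(X)+H_j(Y)-2H_j(X,Y)&\ge(s+\beta)j.\label{eq:copy2}
\end{align}
With $\mathcal W_y$ in place of $\mathcal W_x$, the same holds with $X$ and $Y$ exchanged.
\end{proposition}

\section{A trilinear smoothing estimate}\label{sec:smooth}

Let $Q_0$ be a sufficiently small square about a point where $g_ug_v\mathcal K_g\ne0$. For $z=(u,v)$, write $(x_1,x_2,x_3)=(u,v,g(u,v))$, and set
$$\Lambda(\chi)=\int\chi(z)h_1(x_1)h_2(x_2)h_3(x_3)\,dz.$$
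A \emph{bump at $z$ of scale $1/R$} is a smooth function supported in $2Q_0\cap B(z,C/R)$ with $|\partial^j\chi|\le R^{|j|}$ for $|j|\le10$. Here $C$ is any fixed constant.

\begin{theorem}\label{thm:smooth}
Let $1<\alpha\le\frac32$, $\gamma=\frac{2+\alpha}{12}$ and $\lambda=R^3\ge1$. Suppose that one of $h_1,h_2,h_3\in L^2(\mathbb R)$ has Fourier support in $\{\frac\lambda2\le|\tau|\le2\lambda\}$. Let $\cZ\subset Q_0$ be $R^{-1}$-separated, and let $\chi_z$ be a bump at $z\in\cZ$ of scale $1/R$. Let $w_z\ge0$ be weights whose sum over any ball of radius $r\ge1/R$ is at most $r^\alpha$. Then, for every $\eps>0$,
$$\sum_{z\in\cZ}w_z^{1/5}|\Lambda(\chi_z)|^{4/5}\lesssim_\eps\Big(\lambda^{\eps-\gamma}\prod_i\|h_i\|_2\Big)^{4/5}.$$
\end{theorem}

\subsection{Local linearization}

Put $(a_1,a_2,a_3)=(g_u,g_v,-1)$ and
$$c_1=\frac{g_{uu}}{g_u}-\frac{g_{uv}}{g_v},\qquad c_2=\frac{g_{vv}}{g_v}-\frac{g_{uv}}{g_u},\qquad c_3=-\frac{g_{uv}}{g_ug_v}.$$
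Any two of the $x_i$ are coordinates on $Q_0$. Regard $\phi_{ij}=\ln|a_i/a_j|$ as a function of $(x_i,x_j)$. The chain rule gives, for all $i\ne j$,
\begin{equation}\label{eq:web}
\partial_1\phi_{ij}=c_i,\qquad\partial_2\phi_{ij}=-c_j,\qquad\partial_1\partial_2\phi_{ij}\ne0.
\end{equation}
The last assertion follows from $\partial_vc_1=-\partial_uc_2=\mathcal K_g$. Thus our hypotheses are symmetric in the three indices, and $(x_i,c_i)$ is also a coordinate system. Finally, let $y_i$ be the increments of the $x_i$ from a base point. Taylor's formula gives, with $a_i$ and $c_i$ evaluated at that point,
\begin{equation}\label{eq:taylor}
p(y):=\sum_ia_i\big(y_i+\tfrac12c_iy_i^2\big)=O(|y|^3)\quad\text{on the surface }x_3=g(x_1,x_2).
\end{equation}

A \emph{cell} is a point $m=(z,\theta)$ with $z\in Q_0$ and $\theta$ in a fixed bounded interval. It has logarithmic frequencies $\zeta_i=\theta+\ln|a_i(z)|$ and phases
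$$\psi_{i,m}(x)=R^3e^{\zeta_i}\big((x-x_i)+\tfrac12c_i(x-x_i)^2\big).$$
Divide $\mathbb R$ into intervals $I$ of length $1/R$ with centers $x_I$, which we call \emph{columns}. For a family $f_i=(f_{i,I})_I$ of $L^2$ functions, put $\|f_i\|^2=\sum_I\|f_{i,I}\|_2^2$ and
$$\cF_if_i(m)=R^{1/2}\int\omega(R(x-x_I))f_{i,I}(x)e(\psi_{i,m}(x))\,dx,\qquad\text{where }x_i(z)\in I.$$
A set $\cX$ of cells is \emph{separated} if its distinct points $z$ are $R^{-1}$-separated, and the values of $\theta$ over each $z$ are $R^{-2}$-separated. Its Katz--Tao constant is
$$\KT(\cX)=\sup_{L\ge1}\sup_{z'}L^{-3/2}\big|\{m\in\cX:|z-z'|\le L/R\}\big|,$$
and $\KT(\cZ)$ is defined in the same way.

\begin{proposition}\label{prop:cells}
For all large $R$ and every nonempty separated set $\cX$,
\begin{equation}\label{eq:cells}
|\cX|^{5/4}\prod_i\min_{m\in\cX}|\cF_if_i(m)|\lesssim_\eps R^\eps\KT(\cX)^{1/4}\prod_i\|f_i\|.
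\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:smooth} from Proposition~\ref{prop:cells}}

The theorem is trivial for bounded $R$. By symmetry, assume that $h_3$ has the stated Fourier support, and normalize $\|h_i\|_2=1$. Choose $\vartheta\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to one on $\{\frac12\le|\tau|\le2\}$, so that
$$h_3(g(u,v))=\iint h_3(x_3)\vartheta(\sigma/\lambda)e\big(\sigma(g(u,v)-x_3)\big)\,d\sigma\,dx_3.$$
Fix $z\in\cZ$ as base point. With an error $O(\lambda^{-100})$, we may insert a smooth cutoff to $|y_3|\lesssim1/R$. By \eqref{eq:taylor},
$$J(y)\,(g(u,v)-x_3)=p(y)-\varrho(y_1,y_2),$$
where $J=1+O(|y|)$ and $\varrho=O(|y|^3)$ are smooth. Substitute $\sigma=\tau J$. The phase becomes $\tau p(y)$, with an amplitude containing $e(-\tau\varrho)$. Since $|\tau|\asymp R^3$, this amplitude has bounded $C^{10}$ norm as a function of $Ry$. We expand it in a Fourier series in $Ry$, whose terms separate the variables.

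Next, split the $\tau$-integral into intervals of length comparable to $R$, and bound the integrand on each by its maximum. This gives
$$|\Lambda(\chi_z)|\lesssim R^{-1/2}\sum_{k\in\mathbb Z^3}(1+|k|)^{-10}S_z^{(k)}+\lambda^{-100}.$$
Here $S_z^{(k)}$ is a sum of boundedly many expressions $S_z=\sum_m\prod_i|\cF_if_i(m)|$, where $m$ runs over a separated set of cells above $z$. The functions $f_{i,I}$ are modulated, and possibly conjugated, restrictions of $h_i$ to fixed dilates of $I$. They do not depend on $z$, and $\|f_i\|\lesssim1$.

Fix $k$ and a subset $\cZ'\subset\cZ$. Cells where some $|\cF_if_i|$ is below $R^{-100}$ are negligible. By dyadic pigeonholing, $\cZ'$ splits into $O(\log^4R)$ groups $\cZ''$ with the following property. For each $z$ in the group, about $n$ cells above $z$ carry a fraction $\gtrsim\log^{-3}R$ of $S_z$, and the three factors on these cells have prescribed dyadic sizes, with product $\Pi$. These cells form a set $\cX$ with $|\cX|\asymp n|\cZ''|$ and $\KT(\cX)\lesssim n\KT(\cZ')$. So \eqref{eq:cells} gives $|\cZ''|^{5/4}n\Pi\lesssim R^\eps\KT(\cZ')^{1/4}$. Summing over the groups and over $k$, we obtain
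$$\sum_{z\in\cZ'}|\Lambda(\chi_z)|^{4/5}\lesssim R^{2\eps-2/5}\KT(\cZ')^{1/5}.$$
For $\cZ'=\{z:w\le w_z<2w\}$, we have $\KT(\cZ')\lesssim\min\{R^{-\alpha}/w,R^2\}$ because $\alpha\le\frac32$. Multiplying by $w^{1/5}$ and summing over dyadic $w$ gives the bound $R^{3\eps-(2+\alpha)/5}$. This proves the theorem.\qed

\section{Wave packets, incidences and induction on scales}\label{sec:packets}

This section proves Proposition~\ref{prop:cells}. The three indices may be permuted in every statement.

\subsection{An extremal sequence}

Fix a cell $m^0$ and a radius $\rho\le\rho_0$, where $\rho_0$ is a small constant. Marking values at $m^0$ by a superscript, set
$$X_i=\frac{x_i-x_i^0}\rho,\qquad Y_i=\frac{c_i-c_i^0}\rho,\qquad Z_i=\frac{\zeta_i-\zeta_i^0-c_i^0(x_i-x_i^0)}{\rho^2}.$$
The \emph{$\rho$-ball} about $m^0$ is the set of cells with $|X_1|,|X_2|,|Z_1|\le1$. Subtract from $\phi_{ij}$ its affine part and rescale. By \eqref{eq:web}, we obtain functions $\Phi_{ij}$ such that, at every cell,
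\begin{equation}\label{eq:Phi}
Z_i-Z_j=\Phi_{ij}(X_i,X_j),\qquad\partial_1\Phi_{ij}=Y_i,\qquad\partial_2\Phi_{ij}=-Y_j.
\end{equation}
On a large fixed square they have bounded $C^3$ norms and satisfy $|\partial_1\partial_2\Phi_{ij}|\asymp1$, uniformly in $m^0$ and $\rho$. All nine coordinates are bounded on the ball.

Let $\eps_*$ be the infimum of those $\eps\ge0$ for which \eqref{eq:cells} holds with $N^{\eps/2}$ in place of $R^\eps$, whenever $1\le N\le\rho_0R$ and $\cX$ lies in a ball of radius $\rho=N/R$. Such a set has $O(N^4)$ cells and $|\cF_if_i|\lesssim\|f_i\|$, so $\eps_*$ is finite. It suffices to show that $\eps_*=0$.

Suppose that $\eps_*>0$. Then there is a sequence of examples with $N\to\infty$, $\|f_i\|=1$ and
$$|\cX|=N^{k+o(1)},\qquad\min_{\cX}|\cF_if_i|^2=N^{-\pi_i+o(1)},\qquad\KT(\cX)=N^{k-2\Theta+o(1)},$$
for which
\begin{equation}\label{eq:extremal}
D:=\pi_1+\pi_2+\pi_3-2k=\Theta-\eps_*.
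\end{equation}
Since $k\le4$, $\Theta\le k/2$ and $\pi_i\ge0$, each $\pi_i$ is at most $10$. Errors of size $N^{-100}$ are therefore negligible. A \emph{refinement} is a subset of $\cX$ with $N^{k+o(1)}$ cells. When we pass to a refinement, we keep the value of $\Theta$.

\subsection{Wave packets and selections}

In a column $I$, use the variable $y=R(x-x_I)$. Up to a unimodular factor, $\cF_if_i(m)$ is the value of $\mathcal E$, applied to the $L^2$-normalized rescaling of $f_{i,I}$, at
$$\xi=R^2e^{\zeta_i}\big(1+c_i(x_I-x_i)\big),\qquad\eta=\tfrac12Re^{\zeta_i}c_i.$$
A unit square contains $O(1)$ of these points. Indeed, $\eta/\xi$ then fixes $c_i$ up to $O(1/R)$, which leaves $O(1)$ choices for $z$, and $\xi$ fixes $\theta$ up to $O(R^{-2})$.

On our ball, $\eta=\eta_I+O(N)$ for some number $\eta_I$. We multiply the rescaled function by $e(\eta_Iy^2)$ and decompose it into wave packets at scale $N$. A packet $T$ has position $x_T=x_I+y_T/R$ and logarithmic frequency $\zeta_T=\ln((\xi_T+2\eta_Iy_T)/R^2)$. We discard packets for which $\xi_T+2\eta_Iy_T$ is not comparable to $R^2$, since they are negligible at every cell. Rescaling $(x_T,\zeta_T)$ like $(x_i,\zeta_i)$ gives a point $(X_T,Z_T)$, and each square of side $N^{-3/2}$ contains $O(1)$ such points.

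We have $\xi+2\eta y_T=R^2e^{\zeta_i}(1+c_i(x_T-x_i))$. Taking logarithms in \eqref{eq:decay}, we see that $T$ is negligible at $m$ unless $T$ belongs to the column of $m$ and
\begin{equation}\label{eq:incident}
|X_T-X_i|\lesssim N^{-1},\qquad|Z_T-Z_i-Y_i(X_T-X_i)|\le N^{-3/2+\eps_N}.
\end{equation}
Here $\eps_N\to0$ so slowly that all the other packets together contribute $O(N^{-100})$, and that Theorem~\ref{thm:decoupling} holds for $\eps=\eps_N/2$ with loss $N^{o(1)}$. The \emph{plate} of $m$ is $\Pi=(z,[Z_3]_{3/2})$. We call $T$ \emph{incident} to $m$ if it belongs to the column of $m$ and \eqref{eq:incident} holds at some cell of this plate.

Pigeonholing the coefficients and passing to a refinement, we may assume that $f_i$ is the sum of at most $N^{p_i+o(1)}$ packets, all with $|b_T|^2=N^{-p_i+o(1)}$.

A \emph{selection of level $b\in(0,1]$} for the family $i$ assigns a set of packets to each dyadic interval $J$ of level $b$, that is, to each value of $[Y_i]_b$. Its \emph{value} at $m$ is obtained by applying $\cF_i$ to the sum of the packets assigned to the interval containing $Y_i(m)$. It \emph{carries} a set of cells if its value has modulus at least $N^{-\pi_i/2-o(1)}$ on that set. Its \emph{degree} is the largest number of intervals to which one packet is assigned.

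For rational $b$, let $\sigma_i^*(b)$ be the infimum of those $\sigma\ge0$ for which some selection of level $b$ and degree at most $N^{\sigma+o(1)}$ carries a refinement. By diagonalization, the infimum is attained. Replace $\cX$ by the carried refinement. After this, $\sigma_i^*(b)$ is unchanged under further refinements. Treating the countably many pairs $(i,b)$ in turn and diagonalizing again, we may assume that \emph{each $\sigma_i^*(b)$ is attained by a selection carrying all of $\cX$}.

\subsection{A random model}

\begin{lemma}\label{lem:model}
For each rational $\ell\in(0,1]$, there are selections of level $\ell$ for the three families, numbers $\mu_i\ge0$, a random cell $m\in\cX$, and random packets $T_1,T_2,T_3$ with the following properties.

\textup{(i)} The selections carry the support of $m$. Each cell in this support is incident to $N^{\mu_i+o(1)}$ packets of the family $i$ selected for it, and $T_i$ is one of them.

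\textup{(ii)} The cell, its plate, the packets, and all rounded variables used below are regular. Moreover, $\sH(m)=k$ and $\sH(T_1,T_2,T_3\mid m)=\mu_1+\mu_2+\mu_3$.

\textup{(iii)} The functions $\sigma_i(b):=\sH([Y_i]_b\mid T_i)$ satisfy $\sigma_i(b)\ge\sigma_i^*(b)$ for rational $b\le\ell$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and finitely many rational levels $b\le\ell$. Start with all incident pairs $(m,T)$, and repeat the following two steps.

\emph{Deletion.} Suppose that, for some packet $T$ of the family $i$, an interval $J$ at one of the levels $b$ contains $Y_i(m)$ for more than a fraction $N^{\eta-\sigma_i^*(b)}$ of the cells currently paired with $T$. Then remove $T$ from $J$, together with the corresponding pairs. Continue for as long as possible. For each $T$, this makes $O(N^{\sigma_i^*(b)-\eta}\log N)$ removals at level $b$.

\emph{Pigeonholing.} List only the maximal intervals from which each packet has been removed so far. The removed part is then a disjoint union of selections, one for each level $b$, each empty or of degree at most $N^{\sigma_i^*(b)-\eta+o(1)}$. None of these carries a refinement. Hence, on most current cells, all three surviving selections retain at least half the modulus of $\cF_if_i$. Among these cells, pass to a refinement on which the three numbers of surviving incident packets are constant up to a factor two.

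The numbers of pairs lie between $1$ and $N^{O(1)}$. Within $O(1/\eta)$ rounds, we therefore reach a pigeonholing step that reduces none of them by more than a factor $N^\eta$. Stop there. Choose $m$ uniformly from the remaining cells, and choose the $T_i$ uniformly and independently among its surviving incident packets. Then condition on one event from Lemma~\ref{lem:regular}. This gives (i) and (ii).

The law of $(m,T_i)$ has density at most $N^{\eta+o(1)}$ with respect to the uniform law on the pairs present after the last deletion step. Under that uniform law, the conditional probabilities of $[Y_i]_b$ given $T_i$ are at most $N^{\eta-\sigma_i^*(b)}$. Comparing the two laws by relative entropy gives $\sigma_i(b)\ge\sigma_i^*(b)-2\eta$. Diagonalization gives (iii).
\end{proof}

We call this a \emph{model of level $\ell$}. Write $T_i=(\tX_i,\tZ_i)$ in rescaled coordinates, and define
\begin{gather*}
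E(t)=\sH([X_1]_t,[X_2]_t),\qquad P_i(t)=\sH([T_i]_t),\qquad A_{ij}(t)=\sH([\tX_i]_t\mid T_j),\\
\Gamma_i(t)=P_i(t)-A_{ij}(t)-A_{il}(t),\qquad\{i,j,l\}=\{1,2,3\}.
\end{gather*}
We use $E$ on $[0,1]$ and the other functions on $[0,\frac32]$. The function $\sigma_i$ is nondecreasing and $1$-Lipschitz on $[0,1]$, with $\sigma_i(0)=0$. We abbreviate $\sigma_i(1)$ to $\sigma_i$. We say that $\sigma_i$ \emph{increases at} $b<1$ if $\sigma_i(b')>\sigma_i(b)$ for all $b'>b$.

By \eqref{eq:Phi} and \eqref{eq:incident},
\begin{equation}\label{eq:pair}
\tZ_i=\tZ_j+\Phi_{ij}(\tX_i,\tX_j)+O(N^{-3/2+o(1)}).
\end{equation}
So the point $T_i$ lies close to the graph of $X\mapsto\tZ_j+\Phi_{ij}(X,\tX_j)$, which we call the curve of $T_j$. The slopes of two such curves differ everywhere by an amount comparable to the difference of their parameters $\tX_j$. After a fixed affine normalization, these curves form a transversal family, parametrized in a bi-Lipschitz way by $T_j$.

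In particular, $A_{ij}(t)=\sH([T_i]_t\mid T_j)$. Given $T_j$, the variables $[\tX_i]_t$ and $[Y_j]_t$ determine each other when $t\le1$. Together with (ii), this gives
\begin{equation}\label{eq:A}
A_{ij}(t)=\sigma_j(t)\quad(t\le1),\qquad A_{ij}(\tfrac32)\ge\sigma_j+\sH(T_i\mid T_j,m)=\sigma_j+\mu_i.
\end{equation}
Finally, each cell has probability at most $N^{-k+o(1)}$. The definition of $\KT(\cX)$, with $L=N^{1-t}$, therefore gives
\begin{equation}\label{eq:E}
E(t)\ge2\Theta-\tfrac32(1-t)\qquad(0\le t\le1).
\end{equation}

\subsection{Analytic bounds}

\begin{lemma}\label{lem:analytic}
In a model of level $\ell$,
\begin{align}
D&\ge\tfrac12+\Gamma_1(\tfrac32),\label{eq:D1}\\
D&\ge\sI(T_1;T_2)+\tfrac12-\mu_2-\sigma_3,\label{eq:D2}\\
D&\ge\sI(T_1;T_2)+\tfrac13\sigma_1+\tfrac16\sigma_2-\sigma_3-\tfrac12\ell.\label{eq:D3}
\end{align}
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:three}
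\pi_i\ge k-\sigma_i,\qquad\pi_i\ge p_i-2\mu_i+\tfrac12,\qquad3\pi_i\ge k+2(p_i-\mu_i)-\ell.
\end{equation}
On one plate, the value of the selection comes from a single function, of squared norm at most $N^{\mu_i-p_i+o(1)}$. The phases $\psi_{i,m}$ on this plate are multiples of one change of variable, and the multipliers are $\gtrsim R$-separated. Bessel's inequality on an interval of length $O(1/R)$ gives
$$k-\sH(\Pi)-\pi_i\le\mu_i-p_i.$$
Since $T_i$ and $[Y_i]_1$ determine $\Pi$, we also have
$$\sH(\Pi)=\sH(T_i)+\sH(\Pi\mid T_i)-\sH(T_i\mid\Pi)\le p_i+\sigma_i-\mu_i.$$
This proves the first inequality. The second follows from \eqref{eq:decay} and the triangle inequality.

For the third, fix a column and an interval $J$ of level $\ell$, and apply Theorem~\ref{thm:decoupling} to the packets assigned to $J$. Every tube passing within $O(N^{1/2})$ of the point $(\xi,\eta-\eta_I)$ of a cell is incident to that cell, so we may take $M=N^{\mu_i+o(1)}$. These points have bounded overlap at unit scale, and $\mathcal Eh$ has Fourier support in a fixed compact set. So the sum of sixth powers over the cells is bounded by the integral, up to negligible tails. Summing over the columns and the intervals gives $k-3\pi_i\le\ell+2\mu_i-2p_i$.

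Now use the second inequality in \eqref{eq:three} for one family and the first for the other two. This gives
$$D\ge\tfrac12+p_i-2\mu_i-\sigma_j-\sigma_l.$$
Since $p_i\ge P_i(\frac32)$, \eqref{eq:A} yields \eqref{eq:D1}. It also yields $p_i-\mu_i\ge\sI(T_i;T_j)+\sigma_j$, and hence \eqref{eq:D2}. For \eqref{eq:D3}, use the third inequality for $\pi_1$, the average of the first and third for $\pi_2$, and the first for $\pi_3$. The result is
$$D\ge\tfrac23(p_1-\mu_1)+\tfrac13(p_2-\mu_2)-\tfrac12\sigma_2-\sigma_3-\tfrac12\ell,$$
and the lower bounds for $p_1-\mu_1$ and $p_2-\mu_2$ finish the proof.
\end{proof}

\subsection{Two incidence inequalities}

For $a,b\ge0$ with $a+b\le\frac32$, define the box
$$\Omega_{ij}(a,b)=\Big([\tX_i]_a,\ [\tX_j]_b,\ \big[\tZ_i-\Phi_{ij}(\tX_i,[\tX_j]_b)\big]_{a+b}\Big),$$
and let $K_{ij}(a,b)=\sH(\Omega_{ij}(a,b))$. Over an $N^{-a}\times N^{-b}$ rectangle, the mixed second difference of $\Phi_{ij}$ is $O(N^{-a-b})$. With \eqref{eq:pair}, this has the following consequences.

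\begin{itemize}
\item The boxes $\Omega_{ij}(a,b)$ and $\Omega_{ji}(b,a)$ determine each other. Boxes with larger parameters determine those with smaller ones, and $K_{ij}(a,0)=P_i(a)$.
\item The box is determined by $T_i$ and $[\tX_j]_b$. It is also determined by $[T_j]_{a+b}$ and $[\tX_i]_a$.
\item The box fixes the height of the curve of $T_j$ at $[\tX_i]_a$, up to $N^{-a-b+o(1)}$.
\end{itemize}

The next lemma is an entropy form of Kaufman's argument \cite{Kaufman}.

\begin{lemma}\label{lem:kaufman}
Suppose that $\sigma_i$ increases at $b$. Then $K_{ij}(a,b)-2A_{ij}(a)$ is nondecreasing in $a\in[0,\frac32-b]$. If $\sigma_i$ increases at $0$, then $\Gamma_i$ is nondecreasing and nonnegative, and
\begin{equation}\label{eq:kaufman}
\sI([T_i]_t;[T_j]_t)\ge\sH([T_i]_t\mid[T_j]_t)\qquad(0\le t\le\tfrac32).
\end{equation}
\end{lemma}

\begin{proof}
Let $a<a'$ and $a'+b\le t\le\frac32$. Put $\Omega=\Omega_{ij}(a,b)$, $\Omega'=(\Omega,\Omega_{ij}(a',b))$ and $L=[T_j]_t$. Let $L'$ be a copy of $L$ that is conditionally independent of it given $\Omega'$. For small $\eta>0$,
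$$\sH([\tX_j]_{b+\eta}\mid\Omega')\ge\sigma_i(b+\eta)-\sigma_i(b)>0.$$
By regularity, with probability $1-o(1)$ the slopes of the curves of $L$ and $L'$ differ by $\gtrsim N^{-b-\eta}$. Their heights at $[\tX_i]_{a'}$ agree up to $N^{-a'-b+o(1)}$. So the two curves locate $\tX_i$ up to $N^{-a'+\eta+o(1)}$, and $\sH(\Omega'\mid L,L',\Omega)\le\eta$. Letting $\eta\to0$ and using conditional independence, we get
$$\sH(\Omega'\mid\Omega)=\sI(\Omega';L,L'\mid\Omega)\le2\,\sI(\Omega';L\mid\Omega).$$
For $t=\frac32$, the mutual information on the right equals the increment of $K_{ij}(\cdot,b)-A_{ij}$ over $[a,a']$. This proves the first claim. Averaging it over $j$, with $b=0$, gives the claim about $\Gamma_i$. The choice $a=b=0$, $a'=t$ gives \eqref{eq:kaufman}.
\end{proof}

\begin{lemma}\label{lem:furstenberg}
Suppose that $\sigma_i$ increases at $0$, and put $d_i(t)=\max_{0\le r\le t}(r-P_i(r))$. Then, for $j\ne i$ and $0<t\le\frac32$,
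$$\sI([T_i]_t;[T_j]_t)\ge\tfrac12t+\tfrac12\sH([T_j]_t\mid[T_i]_t)-d_i(t).$$
\end{lemma}

\begin{proof}
Write $B=\sH([T_j]_t\mid[T_i]_t)$, and fix a small $\eta>0$. Shade the curve of each value of $[T_i]_t$ with the values of $[T_j]_t$ that occur with it. By regularity, after discarding an event of probability $o(1)$, the following hold.

There are $N^{P_i(t)+o(1)}$ curves, with at most $N^{P_i(t)-P_i(r)+o(1)}$ in each ball of radius $N^{-r}$. Each curve has $N^{B+o(1)}$ shaded squares. At most a fraction $N^{-\sigma_i(\eta)+o(1)}$ of these lie over any interval of length $N^{-\eta}$.

Moving the squares by $N^{-t+o(1)}$ makes them meet the curve, and changes all counts by $N^{o(1)}$. The Katz--Tao constant of the curves, for exponent one and $\delta=N^{-t}$, is at most $N^{P_i(t)-t+d_i(t)+o(1)}$. Random sampling therefore gives a subfamily of $N^{t-d_i(t)-o(1)}$ curves that satisfies the spacing condition of Theorem~\ref{thm:twoends}. Since $\sigma_i(\eta)>0$, that theorem applies with $\eps_1=\eta/t$, and it gives
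$$\sH([T_j]_t)\ge\tfrac12(B-t)+B+t-d_i(t)-\tfrac12\eta.$$
Subtract $B$ and let $\eta\to0$.
\end{proof}

\subsection{Localization}

We now use the extremality of the sequence.

\begin{lemma}\label{lem:local}
In every model, for rational $0<b\le a\le1$ with $b\le\frac12$,
\begin{equation}\label{eq:local}
\sigma_1^*(b)+\sigma_2^*(a)+\sigma_3^*(a)\ge\tfrac12K_{12}(a,b)+\eps_*b.
\end{equation}
\end{lemma}

\begin{proof}
Put $K=K_{12}(a,b)$, and partition $\cX$ according to
$$\Omega(m)=\Big([X_1]_a,\ [X_2]_b,\ \big[Z_1-\Phi_{12}(X_1,[X_2]_b)\big]_{a+b}\Big).$$
We have $\partial_1\Phi_{12}(X_1,[X_2]_b)=Y_1+O(N^{-b})$. With \eqref{eq:incident} and $a\le1$, this shows that $\Omega(m)$ and $\Omega_{12}(a,b)$ determine each other. Within a part, $X_1$ and $X_2$ vary by $O(N^{-b})$, and $Z_1$ differs from an affine function of $X_1$ with slope $Y_1$ by $O(N^{-2b})$. So each part is covered by $O(1)$ balls of radius $\rho N^{-b}$.

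Within a part, $Y_1$ is fixed up to $O(N^{-b})$. Within a part and a column of the family $j=2,3$, the slope $Y_j$ is fixed up to $O(N^{-a})$. Split each part into $O(1)$ pieces, using the covering balls and the residues of the dyadic indices of $[Y_1]_b,[Y_2]_a,[Y_3]_a$ modulo a large constant. Each new part $\Omega$ lies in one ball of radius $\rho N^{-b}$. For each family and each column, it meets only one slope interval $J$ of the relevant level.

Take selections attaining $\sigma_1^*(b)$, $\sigma_2^*(a)$ and $\sigma_3^*(a)$, and denote these three numbers by $\sigma_i^*$. Define $f_{i,\Omega}$ column by column, as the sum of the packets that are assigned to $J$ and incident to a cell of $\Omega$. Then $|\cF_if_{i,\Omega}|\ge N^{-\pi_i/2-o(1)}$ on $\Omega$.

Each pair $(T,J)$ is used for only $N^{o(1)}$ parts. For the first family, this follows from \eqref{eq:incident}. For $j=2,3$, the pair fixes $X_1$ and $X_2$ up to $O(N^{-a})$, and
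$$Z_1=Z_T+\Phi_{1j}(X_1,X_T)+O(N^{-3/2+o(1)}).$$
The function $X\mapsto\Phi_{1j}(X,X_T)-\Phi_{12}(X,[X_2]_b)$ has derivative $O(N^{-b})$ within $O(N^{-a})$ of $X_1$, by \eqref{eq:Phi}. So the last coordinate of $\Omega(m)$ is determined too. It follows that
$$\sum_\Omega\|f_{i,\Omega}\|^2\le N^{\sigma_i^*+o(1)}.$$

By regularity, $N^{K-o(1)}$ parts have at least $N^{k-K-o(1)}$ cells each. For one of these, $\|f_{i,\Omega}\|^2\le N^{\sigma_i^*-K+o(1)}$ for all three $i$. Apply the definition of $\eps_*$ to this part, at scale $N^{1-b}$, and use $\KT(\Omega)\le\KT(\cX)$. We obtain
$$\tfrac54(k-K)-\tfrac12\sum_i\pi_i\le\tfrac12\eps_*(1-b)+\tfrac14(k-2\Theta)+\tfrac12\sum_i(\sigma_i^*-K).$$
By \eqref{eq:extremal}, this is \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:spread}
For each $i$ and each rational $0<b\le\frac12$, we have $\sigma_i^*(b)\ge\eps_*b$.
\end{lemma}

\begin{proof}
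Take a model of level one. By Lemma~\ref{lem:model}(iii) and continuity, \eqref{eq:local} also holds with $\sigma_i$ in place of $\sigma_i^*$, for real $a$ and $b$. Let $\beta_i$ be the last zero of $\sigma_i$ in $[0,1]$, and label the families so that $\beta_1\le\beta_2\le\beta_3$. Taking $a=b$ small in \eqref{eq:local} shows that $\beta_1=0$.

Suppose that $\beta_2=1$. Lemma~\ref{lem:kaufman} and \eqref{eq:A} give
$$\Gamma_1(\tfrac32)\ge\Gamma_1(1)=P_1(1)\ge\max\{0,E(1)-1\}.$$
Then \eqref{eq:D1} and \eqref{eq:E} give $D\ge\frac12E(1)\ge\Theta$, contrary to \eqref{eq:extremal}.

Suppose that $0<\beta_2<1$. Take $a=\beta_2$ and $b=\min\{a,\frac12\}$. Since $\sigma_2$ increases at $a$, Lemma~\ref{lem:kaufman} gives $K_{12}(a,b)=K_{21}(b,a)\ge2\sigma_1(b)$. But $\sigma_2(a)=\sigma_3(a)=0$, so this contradicts \eqref{eq:local}.

Hence $\beta_1=\beta_2=0$. Fix $b\le\frac12$ and a small $\eta>0$, and let $b'<b$ be the last point where $\sigma_1(b')=\sigma_1(b)-\eta$. Then $\sigma_1$ increases at $b'$ and $\sigma_2$ increases at $0$. Two applications of Lemma~\ref{lem:kaufman} give
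$$K_{12}(b,b)\ge K_{12}(b,b')\ge K_{21}(b',0)+2\sigma_2(b)\ge2\sigma_1(b)+2\sigma_2(b)-2\eta.$$
Letting $\eta\to0$ and using \eqref{eq:local} with $a=b$, we find $\sigma_3^*(b)\ge\eps_*b$. In particular $\beta_3=0$, so the same argument applies to the other two indices.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cells}}

Take a model of rational level $0<\ell<\min\{\eps_*,1\}$. By Lemma~\ref{lem:spread}, all three functions $\sigma_i$ increase at $0$. Relabel so that $\sigma_1\ge\sigma_2\ge\sigma_3$, and write $P=P_1$ and $\Gamma=\Gamma_1$.

For $t\le1$, the quantity $B(t)=\sH([T_j]_t\mid[T_1]_t)$ is the same for $j=2$ and $j=3$, and
\begin{equation}\label{eq:PB}
P(t)+B(t)\ge E(t).
\end{equation}
For all $t\le\frac32$, we have $P(t)-A_{1j}(t)=\sI([T_1]_t;T_j)\ge\sI([T_1]_t;[T_j]_t)$. Consequently,
\begin{equation}\label{eq:Gamma}
\Gamma(t)\ge\sI([T_1]_t;[T_2]_t)+\sI([T_1]_t;[T_3]_t)-P(t).
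\end{equation}
Applying \eqref{eq:kaufman} to the families $2$ and $3$ now gives, for $t\le1$,
\begin{equation}\label{eq:dual}
P(t)\ge B(t)+\sigma_3(t),\qquad\Gamma(t)\ge2B(t)-P(t).
\end{equation}
Let $d=d_1(1)$, and choose $q\le1$ with $d=q-P(q)$.

\emph{Case 1: $d_1(\frac32)=d$.} Lemma~\ref{lem:furstenberg} at $t=\frac32$, with \eqref{eq:A}, gives
$$\sI(T_1;T_2)\ge\tfrac34+\tfrac12(\sigma_1+\mu_2)-d.$$
Insert this into the average of \eqref{eq:D2} and \eqref{eq:D3}. The multiplicity $\mu_2$ cancels, and
$$D\ge1+\tfrac23\sigma_1+\tfrac1{12}\sigma_2-\sigma_3-d-\tfrac14\ell\ge1-\tfrac14\sigma_3-q+P(q)-\tfrac14\ell.$$
We have $\sigma_3\le\sigma_3(q)+1-q$. Also $2P(q)\ge E(q)+\sigma_3(q)$, by \eqref{eq:PB} and \eqref{eq:dual}. So \eqref{eq:E} gives
$$D\ge\tfrac34(1-q)+\tfrac12E(q)-\tfrac14\ell\ge\Theta-\tfrac14\ell,$$
which contradicts \eqref{eq:extremal}.

\emph{Case 2: $d_1(\frac32)>d$.} Let $t\in[1,\frac32)$ be the last point with $d_1(t)=d$, so that $t-P(t)=d$. Put $\overline\Gamma=\Gamma(\frac32)$, which is the maximum of $\Gamma$. We claim that
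\begin{align*}
\overline\Gamma&\ge\sigma_1-d, &\overline\Gamma&\ge1+B(1)-P(1)-2d,\\
\overline\Gamma&\ge P(1)-2\sigma_1, &\overline\Gamma&\ge4\Theta-3+3d.
\end{align*}
The two inequalities in the first row follow from \eqref{eq:Gamma} and Lemma~\ref{lem:furstenberg}, at $t$ and at $1$. For the first we also use $\sH([T_j]_t\mid[T_1]_t)\ge\sigma_1$. The third follows from $\Gamma(1)=P(1)-\sigma_2-\sigma_3$. For the fourth, \eqref{eq:dual} and \eqref{eq:PB} give $\Gamma(q)\ge2E(q)-3P(q)$, and we apply \eqref{eq:E} and $P(q)=q-d$.

Add the four inequalities with weights $4,1,2,2$. Since $P(1)+B(1)\ge2\Theta$, the result is
$$9\overline\Gamma\ge10\Theta-5.$$
As $\overline\Gamma\ge0$, this implies $\overline\Gamma\ge\Theta-\frac12$. Then \eqref{eq:D1} gives $D\ge\Theta$, again contradicting \eqref{eq:extremal}. Hence $\eps_*=0$.\qed

\section{Multiscale entropy inequalities}\label{sec:entropy}

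\subsection{The local inequality}

In this section $N=2^n$. Consider a sequence of laws $\mu$ on $Q_0$ for which the variables $[z]_t$ and $[x_i]_t$ are regular. Put
$$E(t)=\sH([z]_t),\qquad\Sigma(t)=\sum_i\sH([x_i]_t),\qquad\cC(t)=\Sigma(t)-E(t)\ge0.$$
The following proposition plays the role of \cite[Lemma~5.4]{IPQSX}, with $\frac{4-\alpha}{12}$ in place of $\frac14$.

\begin{proposition}\label{prop:profile}
Let $1<\alpha\le\frac32$, and let $J\ge0$ be nondecreasing on $[0,1]$. Suppose that $E(t)\ge\alpha t$ and $\Sigma(t)+2J(t)\ge bt$ for all $t\in[0,1]$. Then
$$\cC(t)+J(t)\ge\min\Big\{1,\frac b2-\frac{4-\alpha}{12}\Big\}t\qquad(0\le t\le1).$$
\end{proposition}

\begin{proof}
Let $\gamma=\frac{2+\alpha}{12}$. It suffices to show that
$$\cC(t)\ge\min_{0\le q\le t}\big\{t-(\tfrac32-\gamma)q+\tfrac12\Sigma(q)\big\}.$$
Replacing $N$ by $N^t$, we may take $t=1$. Put $d=\max_q\{(\frac32-\gamma)q-\frac12\Sigma(q)\}\ge0$.

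Choose $\Psi(x)\asymp(1+|x|)^{-2}$ with Fourier support in $[-1,1]$. Let $h_i^q$ be the law of $x_i$ convolved with $N^q\Psi(N^q\,\cdot)$, and let $\nu_q$ be the measure on $2Q_0$ with density $\prod_ih_i^q(x_i)$. Regularity gives
$$\prod_i\|h_i^q\|_2\le N^{(3q-\Sigma(q))/2+o(1)}.$$
It also gives $\nu_1(Q)\ge N^{1-\cC(1)-o(1)}\mu(Q)$ for a collection of $N^{-1}$-squares $Q$ of total mass $1-o(1)$.

Fix a large integer $M$, and let $q_l=l/M$. For $1\le l\le M$, split $h_i^{q_l}$ into smooth dyadic frequency pieces with $N^{q_{l-1}}\lesssim\lambda\lesssim N^{q_l}$, and a low part. The low part is pointwise $O(h_i^{q_{l-1}})$. So the density of $\nu_{q_l}$ is the sum of a term bounded by a constant times the density of $\nu_{q_{l-1}}$, and $O(n)$ products to which Theorem~\ref{thm:smooth} applies. For each of these products, with $\eps$ small,
$$\lambda^{\eps-\gamma}\prod_i\|h_i\|_2\le N^{d+2/M}.$$

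Given such a product, divide $Q_0$ into squares $Q$ of side $\lambda^{-1/3}$. Call $Q$ bad if $|\Lambda(\chi)|>N^{d+3/M}\mu(Q)$ for some bump $\chi$ at its center of that scale. By regularity and $E(t)\ge\alpha t$, the weights $N^{-o(1)}\mu(Q)$ are allowed in Theorem~\ref{thm:smooth}. Hence the bad squares have total mass at most $N^{-4/(5M)+o(1)}$. The set $G$ of points of $Q_0$ lying in no bad square, for any $l$ and any product, thus has mass $1-o(1)$.

Let $O_l$ be the $N^{-q_{l+1}/3}$-neighborhood of $G$. Choose $0\le\chi\le1$, smooth at this scale, equal to one on $O_l$ and supported in a fixed dilate of this neighborhood. Its support lies in $O_{l-1}$. For each $\lambda$ occurring at step $l$, a partition of unity writes $\chi$ as $N^{10/M}$ times a sum of bumps of scale $\lambda^{-1/3}$. These bumps are centered in squares that meet $G$, with boundedly many for each square. Therefore
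$$\nu_{q_l}(O_l)\lesssim\nu_{q_{l-1}}(O_{l-1})+N^{d+14/M}.$$
Since $\nu_0$ has bounded density, $M$ steps give $\nu_1(O_M)\lesssim_MN^{d+14/M}$. On the other hand, $O_M$ contains every $N^{-1}$-square meeting $G$, so $\nu_1(O_M)\ge N^{1-\cC(1)-o(1)}$. Letting $M\to\infty$ gives $\cC(1)\ge1-d$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:web} and~\ref{thm:joint}}

We first reduce to regular sequences. Suppose that we want to bound a fixed linear combination $\mathcal L_n$ of dyadic entropies from below by $(\kappa-\eps)n-O_\eps(1)$, for laws with a ball bound of exponent $\alpha>1$. If this fails, then $\mathcal L_n\le(\kappa-\eps)n$ along a sequence of laws with $n\to\infty$.

The $r$-neighborhood of a fixed algebraic curve has mass $O(r^{\alpha-1})$, and $|\mathcal L_n|=O(n)$. So we may discard a small fixed neighborhood of any such curve. Cover what remains by finitely many small squares, and apply Lemma~\ref{lem:regular}. The resulting label has entropy $o(n)$, so $\mathcal L_n$ equals its average over the classes up to $o(n)$. Some sequence of classes then has $\lim\mathcal L_n/n<\kappa$.

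It therefore suffices to prove $\lim\mathcal L_n/n\ge\kappa$ for regular laws that are obtained by conditioning on events of probability $2^{-o(n)}$ inside a small square away from the curve. Such laws satisfy $E(t)\ge\alpha t$.

\begin{proof}[Proof of Theorem~\ref{thm:web}]
We may assume that $\alpha\le\frac32$. For a regular sequence, let $\kappa=\inf_{0<t\le1}\cC(t)/t$. Then $\Sigma(t)\ge(\alpha+\kappa)t$, and Proposition~\ref{prop:profile} with $J=0$ gives
$$\kappa\ge\min\Big\{1,\frac{\alpha+\kappa}2-\frac{4-\alpha}{12}\Big\}.$$
Hence
\begin{equation}\label{eq:kappa}
\kappa\ge\min\Big\{1,\frac{7\alpha-4}6\Big\}.
\end{equation}
This proves the first assertion. For the second, add $H_n(U,V)\ge\alpha n-O(1)$.
\end{proof}

For a regular sequence of pairs $(X,Y)$, write $\mathsf x(t),\mathsf y(t),\mathsf S(t),\mathsf F(t)$ for the normalized entropies of $X,Y,S,F$ at level $t$. In case (i) of Proposition~\ref{prop:algebra} we use the three functions $(Y,S,F)$, and in case (ii) we use $(X,Y,F)$. We work on squares where the relevant curvature and all the nonzero polynomials listed in that proposition do not vanish. There $(X,Y)$, $(Y,S)$ and $(S,F)$ are bi-Lipschitz equivalent, so they have the same profile $E(t)\ge2st$.

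\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $\kappa_s=\min\{1,\frac{7s-2}3\}$, and note that $\kappa_s\ge s$. By \eqref{eq:kappa}, $\Sigma(1)\ge2s+\kappa_s$.

In case (i), adding $\mathsf x(1)\ge s$ gives $\mathsf x+\mathsf y+\mathsf S+\mathsf F\ge3s+\kappa_s$ at $t=1$. So $M_{\mathrm j,n}$ has coefficient at least $\frac{3s+\kappa_s}4$, which is the stated minimum. In case (ii), we have $\mathsf x+\mathsf y+\mathsf F\ge2s+\kappa_s$. This gives the coefficient $\frac{2s+\kappa_s}3\ge\frac{3s+\kappa_s}4$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cond} and~\ref{thm:class}}

The linear combinations used here are those of \cite[Propositions~5.5 and~5.8]{IPQSX}. Proposition~\ref{prop:copies} passes to the profiles at every level $t$, without errors.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Here $\Sigma=\mathsf y+\mathsf S+\mathsf F$. Let $\kappa=\inf_t\cC(t)/t$. By \eqref{eq:copy0},
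$$\mathsf S+\mathsf F=\cC+E-\mathsf y\ge(\kappa+s)t.$$
If $s\ge\frac57$, then \eqref{eq:kappa} gives $\kappa\ge1$, and we are done.

Let $s<\frac57$. The last display and \eqref{eq:copy1} say that
$$\Sigma\ge(\kappa+s)t+\mathsf y,\qquad\Sigma\ge(\tfrac{5s}2+\beta)t-\tfrac12\mathsf y.$$
Eliminating $\mathsf y$ gives $\Sigma\ge(\frac\kappa3+2s+\frac{2\beta}3)t$. Proposition~\ref{prop:profile}, with $\alpha=2s$ and $J=0$, shows that either $\kappa\ge1$ or $5\kappa\ge7s+2\beta-2$. Substituting into $\frac{\kappa+s}2$ gives the stated minimum.

The assertion about optimal coefficients follows from this bound, Theorem~\ref{thm:cond}, and the laws cited in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
If $f\notin\mathfrak E_S$, the lower bound just proved suffices. Its coefficient is at least $\frac{89s-16}{54}$ for $s\le\frac{13}{20}$, and at least $\frac{1+2s}3$ for $s\ge\frac{16}{25}$.

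Let $f\in\mathfrak E_S$, so that $\Sigma=\mathsf x+\mathsf y+\mathsf F$. The function $I=\mathsf S+\mathsf F-E$ is the normalized mutual information of the two rounded outputs. It is therefore nonnegative and nondecreasing. Put
$$p=\inf_{0<t\le1}\frac{\cC(t)+\frac23I(t)}t.$$
By \eqref{eq:copy0}, $2E-\mathsf x-\mathsf y\ge2st$. Hence
\begin{equation}\label{eq:output}
\mathsf S+2\mathsf F=\cC+I+2E-\mathsf x-\mathsf y\ge(p+2s)t.
\end{equation}
If $s\ge\frac57$, then $p\ge1$ by \eqref{eq:kappa}.

Let $s<\frac57$. Substituting $E=\Sigma-\cC$ into $2E-\mathsf x-\mathsf y\ge2st$, and averaging the two orientations of \eqref{eq:copy2}, we obtain
$$\Sigma+\mathsf F+\tfrac43I\ge2(p+s)t,\qquad\tfrac32\Sigma-\tfrac52\mathsf F+2I\ge(s+\beta)t.$$
With weights $\frac58$ and $\frac14$, these give
$$\Sigma+\tfrac43I\ge\big(\tfrac54p+\tfrac32s+\tfrac14\beta\big)t.$$
Proposition~\ref{prop:profile}, with $\alpha=2s$ and $J=\frac23I$, shows that either $p\ge1$ or $9p\ge22s+3\beta-8$. Thus $p\ge\min\{1,\frac{53s-16}{18}\}$ for $s\le\frac23$, and $p\ge1$ for $s\ge\frac23$. Dividing \eqref{eq:output} by three proves the theorem.
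\end{proof}

\subsection{Proof of Corollary~\ref{cor:ac}}

Decreasing the exponents, assume that $\alpha=s_1+s_2\in(\frac{10}7,\frac32]$. The set where $g_ug_v\mathcal K_g$ is zero or undefined lies in a proper analytic set. It has dimension at most one, so it is null for $\nu=\nu_1\times\nu_2$. It therefore suffices to treat $g_*(\chi\nu)$, where $\chi$ is smooth and supported in a small square $Q_0$.

Let $\Delta_\lambda$ be a smooth dyadic frequency projection. Let $|h|\le1$ be supported in a fixed large interval, and put $h_3=\Delta_\lambda h$. Then $\|h_3\|_2+\|h_3\|_\infty\lesssim1$. For $i=1,2$, let $h_i$ be $\nu_i$ smoothed at scale $\lambda^{-1-\eps}$ by a Schwartz kernel whose Fourier transform equals one near zero. Taylor's formula gives
$$\int\chi\,(h_3\circ g)\,d\nu=\Lambda(\chi)+O_\eps(\lambda^{-10}),$$
and the Frostman bounds give $\|h_1\|_2\|h_2\|_2\lesssim\lambda^{(1+\eps)(2-\alpha)/2}$.

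Split $\chi$ into bounded multiples of bumps $\chi_z$ of scale $\lambda^{-1/3}$. Let $w_z$ be the integral of $|h_1(u)h_2(v)|$ over the ball supporting $\chi_z$. A fixed multiple of these weights is allowed in Theorem~\ref{thm:smooth}, and $|\Lambda(\chi_z)|\lesssim w_z$. Hence
$$|\Lambda(\chi)|\lesssim\sum_zw_z^{1/5}|\Lambda(\chi_z)|^{4/5}\lesssim\big(\lambda^{(10-7\alpha)/12+2\eps}\big)^{4/5}.$$
For small $\eps$, this is a negative power of $\lambda$. Taking the supremum over $h$ bounds the $L^1$ norm of $\Delta_\lambda g_*(\chi\nu)$ on the large interval, and the tails outside it decay rapidly. These norms are summable over dyadic $\lambda$, so $g_*(\chi\nu)\in L^1$. The statement about sets follows from Frostman's lemma.\qed

\section{Some open questions}\label{sec:open}

We do not expect our thresholds to be final. The arithmetic example in \cite[Corollary~8.15]{IPQSX} shows that the coefficient $\frac{1+3s}4$ fails at $s=0.507$. So the true threshold in the joint problem lies between this number and $\frac57$.

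\begin{question}
Does the coefficient $\frac{\alpha+1}3$ in Theorem~\ref{thm:web} hold for all $\alpha\ge\frac43$?
\end{question}

A positive answer would give the coefficients $\frac{1+3s}4$ and $\frac{1+s}2$ in Theorems~\ref{thm:joint} and~\ref{thm:class} for all $s\ge\frac23$.

\begin{question}
Does the coefficient $\frac{1+2s}3$ in Theorem~\ref{thm:cond} hold for $\frac12\le s<\frac{34}{53}$?
\end{question}

This is what remains of \cite[Question~9.2]{IPQSX} in the range $s\ge\frac12$.

\end{document}
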